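\documentclass[aps,pra,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Sharp correlation orders for identifying arbitrary Gaussian states from photon statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon correlations give access to Gaussian states without a local oscillator, but it has been unclear up to which order they must be measured. We prove that, for every Gaussian state of at most $M$ modes, the mean photon number and the mode-insensitive correlation functions $g^{(2)},\dots,g^{(4M)}$ determine the spectrum of the covariance matrix, the magnitude of the displacement in each eigenspace, and hence all higher correlations. The first $4M$ photon-number probabilities, or no-click probabilities at $4M$ efficiencies, do the same. The number $4M$ is optimal. This lowers the previous bound of $8M+1$ probabilities and answers a question of Avagyan, Knill, and Glancy. We give a convergent reconstruction scheme and the optimal worst-case statistical rate. We also find the exact range of $(g^{(2)},g^{(3)})$ for Gaussian states with any number of modes. Finally, we show that third-order correlations behind a passive interferometer fix a Gaussian state up to a global phase, unless its displacement and squeezing are confined to one common mode. In that case fourth order suffices, up to a reflection that no order can resolve.
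\end{abstract}

\maketitle

\section{Introduction}
Gaussian states describe the light of lasers, thermal sources, and parametric processes, and most continuous-variable protocols start from them \cite{weedbrook}. They are usually characterized by homodyne tomography, which needs a mode-matched local oscillator with a stable phase \cite{lvovsky}. Photon counting needs no such reference, and normalized intensity correlations are also insensitive to uniform loss. However, these data depend nonlinearly on the state, and it is not obvious how many of them identify it.

Several partial answers are known. Fiur\'a\v{s}ek and Cerf obtained the covariance spectrum of a non-displaced $M$-mode state from $2M$ no-click probabilities, and treated displaced states by interfering two copies \cite{fiurasek}. Full reconstruction from photon counts is possible with auxiliary displacements and squeezers \cite{parthasarathy,kumar} or with a coherent reference \cite{thekkadath}. Non-displaced states have recently been fitted to mode-resolved samples, with local identifiability checked numerically \cite{banchi}.

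Heinzel and Sondenheimer approached the problem through correlation functions \cite{heinzel}. They derived relations between $g^{(2)}$ and $g^{(3)}$ for non-displaced and for non-squeezed states, and used them to test and reconstruct generic Gaussian states. For states that are both displaced and squeezed, their reconstruction uses a second copy or a tunable source. Discrete ambiguities remain for two modes and at degenerate parameter values. For detectors without mode resolution they obtain coarse bounds. Hotter \emph{et al.} subsequently proved that mixtures of Gaussian states obey $\sqrt{g^{(3)}}+3\sqrt{g^{(2)}}\geq2$ \cite{hotter}.

The strongest general result on detection without mode resolution is due to Avagyan, Knill, and Glancy. They showed that the total photon-number distribution encodes exactly the covariance spectrum and the displacement magnitudes in the eigenspaces \cite{akg1}, and that the first $8M+1$ probabilities determine these $4M$ parameters \cite{akg2}. They asked whether the first $4M$ probabilities suffice, and how many samples are needed.

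In this work, we prove that $4M$ data suffice for every Gaussian state, with no genericity assumption. The data may be correlation functions, photon-number probabilities, or no-click probabilities. It follows that the first relation obeyed by the correlation functions of all $M$-mode Gaussian states occurs exactly at order $4M+1$. We also give a reconstruction scheme and the optimal worst-case dependence of the error on the number of samples.

Two further results complete the picture at low order. First, we determine the region of the $(g^{(2)},g^{(3)})$ plane occupied by Gaussian states with any number of modes. This proves an upper boundary that Ref.~\cite{hotter} found numerically for pure single-mode states. Second, we show that a passive interferometer allows the reconstruction of every Gaussian state without a second copy, and we list all remaining ambiguities.

Our main tool is a polynomial whose sign follows the difference between two candidate states. Arguments of this type are classical in the theory of Chebyshev systems \cite{karlin}, and related moment comparisons govern the estimation of finite mixtures \cite{heinrich,wu}. The new ingredient is a polynomial adapted to the photon statistics of Gaussian states, which has half the degree required by interpolation.

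Section~\ref{sec:states} fixes the parametrization. In Sec.~\ref{sec:corr}, we state the comparison inequality and deduce the main uniqueness result. Section~\ref{sec:single} makes it explicit for one mode, Sec.~\ref{sec:multi} treats multimode states, and Sec.~\ref{sec:summary} concludes. The longer proofs are given in the appendices.

\section{Gaussian states and their normal parameters}\label{sec:states}
We use the quadratures $\hat x_i=(\hat a_i+\hat a_i^\dagger)/\sqrt2$ and $\hat p_i=(\hat a_i-\hat a_i^\dagger)/(\sqrt2\,\mathrm i)$, with $i=1,\dots,M$. A Gaussian state is specified by their mean $\vec d$ and their covariance matrix $\boldsymbol V$, which equals $\frac12\boldsymbol 1$ in the vacuum. Equivalently, it is specified by $\alpha_i=\langle\hat a_i\rangle$, $\cov_{ij}=\langle\hat a_i\hat a_j\rangle-\alpha_i\alpha_j$, and $\langle\hat a_i^\dagger\hat a_j\rangle$. States with fewer modes are included by adding vacuum modes. As in Ref.~\cite{heinzel}, a state is called non-squeezed if all $\cov_{ij}$ vanish.

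Let $K=2M$. Denote the eigenvalues of $\boldsymbol V-\frac12\boldsymbol 1$ by
\begin{equation}
 -\tfrac12<\lambda_1\leq\dots\leq\lambda_K
\end{equation}
and its orthonormal eigenvectors by $\vec e_j$. The displacement defines the weights
\begin{equation}
 w_j=\tfrac12(\vec e_j\cdot\vec d\,)^2\geq0,\qquad \sum_jw_j=|\vec\alpha|^2 .
\end{equation}
Following Ref.~\cite{akg1}, we call the eigenvalues, together with the total weight in each eigenspace, the \emph{normal parameters}. A quadrature variance below shot noise exists exactly when $\lambda_1<0$.

The matrix $\boldsymbol V$ dominates the covariance matrix of a pure state, whose eigenvalues come in pairs with product $\frac14$. Weyl's monotonicity principle therefore gives \cite{akg1}
\begin{equation}\label{eq:pairing}
 (1+2\lambda_j)(1+2\lambda_{K+1-j})\geq1 .
\end{equation}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:pairsum}
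 \lambda_j+\lambda_{K+1-j}\geq0 .
\end{equation}
Conversely, any eigenvalues obeying Eq.~\eqref{eq:pairing} and any nonnegative weights are realized by a product of displaced squeezed thermal states.

Uniform loss with transmission $t$ multiplies all $\lambda_j$ and $w_j$ by $t$. Let $\hat n=\sum_i\hat a_i^\dagger\hat a_i$. The probability that no photon survives is $Q(t)=\langle(1-t)^{\hat n}\rangle$, and the Gaussian overlap with the vacuum yields the known expression \cite{akg1,cardin}
\begin{equation}\label{eq:Q}
 Q(t)=\prod_{j=1}^K\frac{1}{\sqrt{1+t\lambda_j}}\exp\Big(-\frac{tw_j}{1+t\lambda_j}\Big).
\end{equation}
Thus, the normal parameters are all that a mode-insensitive detector can reveal.

\section{Correlation functions and a comparison inequality}\label{sec:corr}
For a state with $\bar n=\langle\hat n\rangle>0$, the mode-insensitive correlation functions are $g^{(n)}=\langle{:}\hat n^n{:}\rangle/\bar n^n$. They and the factorial cumulants $\kappa_n$ are the Taylor coefficients in
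\begin{equation}
 Q(t)=\sum_{n\geq0}\frac{(-t\bar n)^n}{n!}g^{(n)}
 =\exp\sum_{n\geq1}\frac{(-t)^n}{n!}\kappa_n .
\end{equation}
Hence $\kappa_1,\dots,\kappa_n$ carry the same information as $\bar n,g^{(2)},\dots,g^{(n)}$. For example, $\kappa_1=\bar n$, $\kappa_2=\bar n^2(g^{(2)}-1)$, and $\kappa_3=\bar n^3(g^{(3)}-3g^{(2)}+2)$.

We associate with the state the linear functional
\begin{equation}\label{eq:L}
 \cL[f]=\sum_{j=1}^K\Big[\frac12\int_0^{\lambda_j}f(x)\,\dd x+w_jf(\lambda_j)\Big].
\end{equation}
Taking the logarithm of Eq.~\eqref{eq:Q}, we find
\begin{equation}\label{eq:data}
 \ln Q(t)=-t\,\cL\Big[\frac1{1+tx}\Big],\qquad
 \kappa_n=n!\,\cL[x^{n-1}] .
\end{equation}
Measuring up to order $n$ therefore amounts to knowing $\cL$ on the polynomials of degree less than $n$.

Consider two ordered real lists $\lambda_j$ and $\lambda'_j$ with nonnegative weights, and let $\cL$ and $\cL'$ be their functionals. A comparison by Hermite interpolation places double zeros at all $2K$ points and needs $4K=8M$ conditions. This is the count of Ref.~\cite{akg2}. It leaves two facts unused: all integrals in Eq.~\eqref{eq:L} have the same prefactor, and no weight is negative. Because of them, zeros are needed only at the smaller member of each pair $\lambda_j,\lambda'_j$.

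In App.~\ref{app:ineq}, we construct a polynomial $h$ of degree at most $2K-1$, with leading coefficient $\pm1$ and all roots among the $\lambda_j$ and $\lambda'_j$, such that
\begin{equation}\label{eq:key}
 \cL[\phi h]-\cL'[\phi h]\;\geq\;\frac12\sum_{j=1}^K\int_{I_j}\phi(x)\,|h(x)|\,\dd x .
\end{equation}
Here $I_j$ is the interval between $\lambda_j$ and $\lambda'_j$, and $\phi$ is any continuous positive function on an interval containing $0$ and both lists. Equation~\eqref{eq:pairing} is not required. Our main result follows from this inequality.

\emph{The normal parameters of every Gaussian state of at most $M$ modes are determined, among all such states, by each of the following sets of $4M$ numbers:}
\begin{enumerate}
 \item[(i)] \emph{the mean photon number and $g^{(2)},\dots,g^{(4M)}$;}
 \item[(ii)] \emph{the probabilities $p_0,\dots,p_{4M-1}$ of a photon counter with any known efficiency $\eta\in(0,1]$;}
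 \item[(iii)] \emph{the no-click probabilities $Q(t_1),\dots,Q(t_{4M})$ at any distinct known efficiencies $t_l\in(0,1]$.}
\end{enumerate}

To prove this, let $\phi(x)=\prod_{l=1}^{4M}(1+t_lx)^{-1}$, with all $t_l=0$ in case (i) and all $t_l=\eta$ in case (ii). This function is positive for $x>-\frac12$. In each case, the data determine $\cL[\phi f]$ for every polynomial $f$ of degree at most $2K-1$. For (i) this is Eq.~\eqref{eq:data}, and for (ii) and (iii) it follows by partial fractions, see App.~\ref{app:ineq}.

If two states give the same data, the left-hand side of Eq.~\eqref{eq:key} thus vanishes. Since $h$ has finitely many zeros, every $I_j$ must be a single point, and the spectra agree. Then
\begin{equation}\label{eq:weights}
 \sum_j(w_j-w_j')\,\phi(\lambda_j)f(\lambda_j)=0
\end{equation}
for all $f$ of degree less than $K$. Choosing $f$ to vanish at all distinct eigenvalues but one shows that the weights of each eigenspace agree as well. This completes the proof. Case (ii) with $\eta=1$ is the question posed in Ref.~\cite{akg2}.

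The proof of (i) also applies to the rescaled lists $\lambda_j/\bar n$ and $w_j/\bar n$. Therefore, $g^{(2)},\dots,g^{(4M)}$ alone fix the normal parameters up to one common positive factor. The need for a loss-sensitive observable, pointed out in Ref.~\cite{heinzel}, concerns only this factor. In particular, loss-invariant data decide whether the state is displaced and whether some quadrature lies below shot noise.

\section{Correlation order and reconstruction for single-mode states}\label{sec:single}
For $M=1$, we write $A=|\alpha|^2/\bar n$, $B=|\cov|/\bar n$, and $X=\re(\alpha^2\cov^*)/\bar n^2$. The normal parameters are
\begin{equation}
 \frac{\lambda_\pm}{\bar n}=1-A\pm B,\qquad
 \frac{w_\pm}{\bar n}=\frac12\Big(A\pm\frac XB\Big),
\end{equation}
where only the sum of the weights matters for $B=0$. It is convenient to form the combinations
\begin{align}
 k_2&=g^{(2)}-2,\notag\\
 k_3&=g^{(3)}-9g^{(2)}+12,\\
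 k_4&=g^{(4)}-16g^{(3)}-9\big(g^{(2)}\big)^2+108g^{(2)}-108 .\notag
\end{align}
Using $\kappa_4/\bar n^4=g^{(4)}-4g^{(3)}-3(g^{(2)})^2+12g^{(2)}-6$ and Eq.~\eqref{eq:data}, we obtain
\begin{subequations}\label{eq:single}
\begin{align}
 k_2&=B^2+2X-A^2,\label{eq:k2}\\
 k_3&=4A^3-12AX,\label{eq:k3}\\
 k_4&=24\big(6A^2X-2A^4-k_2A^2-X^2\big).
\end{align}
\end{subequations}
The first two equations are those of Ref.~\cite{heinzel}.

Third order cannot decide whether a state is displaced. Take $\alpha\neq0$ and $\cov=(\frac13+\mathrm i)\alpha^2$, which is physical for sufficient thermal noise. Then $k_3=0$ and $k_2=\frac79A^2$. This state has the same $\bar n$, $g^{(2)}$, and $g^{(3)}$ as a non-displaced state with $|\cov|=\sqrt7\,|\alpha|^2/3$. In particular, it satisfies the relation $g^{(3)}=9g^{(2)}-12$ of the non-displaced class.

Fourth order removes every such coincidence. By Sec.~\ref{sec:corr}, Eqs.~\eqref{eq:single} have only one solution with $A,B\geq0$ and $|X|\leq AB$. Eliminating $X$ gives
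\begin{equation}
 16A^6+144k_2A^4+64k_3A^3+6k_4A^2+k_3^2=0 .
\end{equation}
For each root $A>0$, Eqs.~\eqref{eq:k3} and \eqref{eq:k2} give $X$ and $B$. The root $A=0$ requires $X=0$ and $k_3=k_4=0$. Exactly one candidate is admissible. The possibility of using $g^{(4)}$ in this way was suggested in Ref.~\cite{heinzel} by counting parameters. The uniqueness result shows that it works for every state. Together with $\bar n$, it fixes the state up to a rotation and a reflection of phase space.

\section{Correlation order and reconstruction for multimode states}\label{sec:multi}

\subsection{Order of the first relation}\label{sec:order}
The normal parameters determine $Q$. Hence, on the Gaussian states of at most $M$ modes, $g^{(4M+1)}$ and all higher orders are functions of $g^{(2)},\dots,g^{(4M)}$. A violation certifies that the state is non-Gaussian or occupies more than $M$ modes.

No relation of lower order holds for all these states. Consider distinct positive $\lambda_j$ and positive $w_j$, which are always physical. A variation of the parameters changes Eq.~\eqref{eq:L} by
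\begin{equation}
 \delta\cL[f]=\sum_j\Big[\big(\tfrac12\delta\lambda_j+\delta w_j\big)f(\lambda_j)+w_j\,\delta\lambda_j\,f'(\lambda_j)\Big].
\end{equation}
The values $f(\lambda_j)$ and $f'(\lambda_j)$ can be prescribed freely for polynomials of degree at most $2K-1$. Thus, $\delta\cL$ vanishes on these polynomials only for the zero variation, and the map to $(\kappa_1,\dots,\kappa_{4M})$ is a local diffeomorphism. It follows that $g^{(2)},\dots,g^{(4M)}$ fill an open set, and that $g^{(4M)}$ can be changed while $\bar n$ and all lower orders stay fixed. No other choice of $4M-1$ continuous observables suffices either, because an open subset of $\mathbb R^{4M}$ has no continuous injection into $\mathbb R^{4M-1}$.

The order halves within the two special classes of Ref.~\cite{heinzel}. For non-displaced states, $Q(t)^{-2}$ is a polynomial of degree at most $2M$ \cite{fiurasek}, so its coefficient of $t^{2M+1}$ vanishes. For non-squeezed states, the eigenvalues come in equal pairs. Then $\cL/2$ has the form of Eq.~\eqref{eq:L} with $K=M$, and our argument gives order $2M$. In both classes, $g^{(2M+1)}$ is a function of the lower orders. For $M=1$, these are the two $g^{(2)}$-$g^{(3)}$ relations of Ref.~\cite{heinzel}.

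\subsection{Reconstruction of the spectrum and its precision}\label{sec:algorithm}
The spectrum can be computed from $\kappa_1,\dots,\kappa_{4M}$ without an initial guess. All eigenvalues obey $|\lambda_j|\leq\ell$ with
\begin{equation}\label{eq:ell}
 \ell=\bar n\Big(2+\sqrt{2+2g^{(2)}}\Big).
\end{equation}
For trial values $z_1\leq\dots\leq z_K$, define $P(x)=\prod_j(x-z_j)$ and
\begin{align}
 \mathcal R[f]&=\cL[f]-\frac12\sum_j\int_0^{z_j}f(x)\,\dd x,\\
 y_k&=\mathcal R\Big[\frac{P(x)^2}{x-z_k}\Big],\qquad y_{K+1}=0 .
\end{align}
The polynomials in $y_k$ have degree $2K-1$, so only measured cumulants enter. Start from $z_1=\dots=z_K=-\ell$ and repeat the simultaneous update
\begin{equation}\label{eq:iteration}
 z_k\;\to\;z_k+\gamma\max(y_k-y_{k+1},0),
\end{equation}
with $\gamma^{-1}=(\bar n+M\ell)(2\ell)^{4M-2}$. \emph{For every Gaussian state other than the vacuum, each $z_k$ converges monotonically to $\lambda_k$.} The weights then follow from linear equations. We prove this in App.~\ref{app:algorithm}. The statement concerns convergence for exact data, and we make no claim about speed.

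Equation~\eqref{eq:key} also controls imperfect data. Suppose that two states have all eigenvalues in $[-\ell,\ell]$, for any $\ell>0$, and that $|\kappa_n-\kappa_n'|\leq\epsilon\,n!\,\ell^n$ for $n\leq4M$. Then
\begin{equation}\label{eq:stability}
 \max_j|\lambda_j-\lambda_j'|\leq8\ell\,\epsilon^{1/(4M)} .
\end{equation}
No spectral gap is assumed, and the exponent cannot be improved.

Now fix $M$ and a positive upper bound on $\bar n$. \emph{From $S$ shots of an ideal photon counter, the spectrum can be estimated with worst-case error of order $S^{-1/(8M)}$, and no estimator has a better worst-case rate.} Fitting the first $4M$ cumulants attains this rate, so access to the whole distribution does not improve the exponent. The hardest cases have nearly degenerate spectra. At the nondegenerate points of Sec.~\ref{sec:order}, the inverse map is smooth and the usual rate $S^{-1/2}$ applies. Proofs are given in App.~\ref{app:algorithm}.

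\subsection{Exact range of the second- and third-order correlations}\label{sec:region}
Although $g^{(2)}$ and $g^{(3)}$ obey no general equation, they do obey inequalities. \emph{Every Gaussian state with $\bar n>0$ and any number of modes satisfies}
\begin{subequations}\label{eq:region}
\begin{align}
 g^{(3)}&\leq\big(2+3\sqrt{g^{(2)}}\big)^2,\label{eq:upper}\\
 g^{(3)}&\geq
 \begin{cases}
  \big(2-3\sqrt{g^{(2)}}\big)^2,& g^{(2)}\leq1,\\
  3g^{(2)}-2,& g^{(2)}\geq1 .
 \end{cases}
\end{align}
\end{subequations}
\emph{Every point of this region is a limit of pure two-mode Gaussian states.} Consequently, no stronger test of multimode Gaussianity can be built from these two numbers, apart from a discussion of boundary points. The proof is in App.~\ref{app:region}.

Both curved boundaries appear in Ref.~\cite{hotter} for pure single-mode states, where the lower one is proved and the upper one is supported numerically. For $g^{(2)}\leq\frac49$, that work also extends the lower one to multimode mixtures. Equations~\eqref{eq:region} give the complete boundary for mixed and multimode Gaussian states. They test Gaussianity itself and need not hold for mixtures of different Gaussian states. As an example, the state $\frac58|0\rangle\langle0|+\frac38|2\rangle\langle2|$ discussed in Ref.~\cite{heinzel} has $(g^{(2)},g^{(3)})=(\frac43,0)$. No Gaussian state reproduces these values, however many modes it has.

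\subsection{Full reconstruction with passive optics}\label{sec:full}
To go beyond the normal parameters, we place a passive interferometer before the detector and observe one output, $\hat a_u=\sum_iu_i\hat a_i$, with a unit vector $\vec u$. The data are $G^{(n)}_u=\langle\hat a_u^{\dagger n}\hat a_u^n\rangle$. They are invariant under the global rotation $\hat a_i\to\mathrm e^{\mathrm i\psi}\hat a_i$. This uses more interferometer settings than Ref.~\cite{heinzel}, but neither a second copy nor a tunable source.

We call a state \emph{collinear} if its displacement and squeezing are confined to one common mode,
\begin{equation}\label{eq:collinear}
 \alpha_i=a_0v_i,\qquad\cov_{ij}=b_0v_iv_j ,
\end{equation}
for a unit vector $\vec v$, $a_0\geq0$, and $b_0\in\mathbb C$. The matrix $\langle\hat a_i^\dagger\hat a_j\rangle$ is not restricted. In App.~\ref{app:full}, we prove the following classification for every $M$.

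\emph{A Gaussian state that is not collinear is determined among all $M$-mode Gaussian states, up to a global rotation, by $G_u^{(1)}$, $G_u^{(2)}$, and $G_u^{(3)}$ for all $\vec u$. A collinear state is determined by these data and $G^{(4)}_u$, up to a global rotation and the reflection $b_0\to b_0^*$. Photon counting behind passive optics cannot resolve this reflection at any order.}

The reflection is a true ambiguity only if $a_0>0$ and $b_0$ is not real. The twofold and fourfold ambiguities of two-mode states in Ref.~\cite{heinzel} are therefore not intrinsic to passive optics. Neither order in the statement can be lowered in general. For collinear states, this follows from the example in Sec.~\ref{sec:single}. For the others, note that the first two orders are unchanged if all $\langle\hat a_i\hat a_j\rangle$ are multiplied by a common phase while the remaining moments stay fixed. With sufficient thermal noise, this yields another physical state.

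Finitely many settings are enough: almost every fixed choice of $4M^2+6M+1$ vectors $\vec u$ works for all states simultaneously. The quadratic growth is necessary for schemes with one output. Each setting yields at most four independent numbers, whereas the state has $2M^2+3M-1$ parameters apart from the global phase.

\section{Summary and conclusion}\label{sec:summary}
We have determined the order of photon correlations needed to identify a Gaussian state. Without mode resolution, order $4M$ is necessary and sufficient to obtain the normal parameters, and the same number of photon-number or no-click probabilities serves equally well. For correlation data, the procedure is as follows.
\begin{enumerate}
 \item Measure $\bar n$ and $g^{(2)},\dots,g^{(4M)}$, and convert them to factorial cumulants.
 \item Compute the eigenvalues with Eq.~\eqref{eq:iteration}.
 \item Solve Eq.~\eqref{eq:data} for the weights.
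 \item Check that the weights are nonnegative, that Eq.~\eqref{eq:pairing} holds, and that all measured orders are reproduced.
\end{enumerate}
Exact data pass the last step if and only if some Gaussian state of at most $M$ modes produces them. This does not exclude non-Gaussian states with the same data. The procedure also assumes a known bound on the number of modes, while the test in Eqs.~\eqref{eq:region} does not.

The worst-case rate $S^{-1/(8M)}$ shows that resolving many nearly degenerate modes with one detector is intrinsically expensive. A passive interferometer changes the situation qualitatively: the required order drops to at most four for every $M$, and the entire state becomes accessible up to the stated symmetries.

\appendix

\section{Proof of the comparison inequality}\label{app:ineq}
Let $\mu_j=\min(\lambda_j,\lambda_j')$ and $\nu_j=\max(\lambda_j,\lambda_j')$, so that $I_j=[\mu_j,\nu_j]$ and $\mu_1\leq\dots\leq\mu_K$. Set $s_j=+1$ if $\lambda_j\geq\lambda_j'$ and $s_j=-1$ otherwise. Define
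\begin{equation}
 h(x)=s_K\,(x-\mu_1)\prod_{j=2}^K(x-\mu_j)^{m_j},
\end{equation}
where $m_j=2$ if $s_j=s_{j-1}$ and $m_j=1$ otherwise. The degree is at most $2K-1$, and $h(\mu_j)=0$ for all $j$. For $\mu_k<x<\mu_{k+1}$, with $\mu_{K+1}=\infty$, the sign of $h(x)$ is
\begin{equation}
 s_K\prod_{j>k}(-1)^{m_j}=s_K\prod_{j>k}s_js_{j-1}=s_k .
\end{equation}

We claim that $s_jh\geq0$ on $I_j$. Let $x\in I_j$ with $h(x)\neq0$. Then $\mu_k<x<\mu_{k+1}$ for some $k\geq j$, and it suffices to show $s_k=s_j$. If $s_j=+1$, we have $\mu_k<x\leq\lambda_j\leq\lambda_k$. Hence $\mu_k=\lambda_k'<\lambda_k$ and $s_k=+1$. If $s_j=-1$, we have $\mu_k<x\leq\lambda_j'\leq\lambda_k'$. Hence $\mu_k=\lambda_k<\lambda_k'$ and $s_k=-1$.

The $j$th term of $\cL[\phi h]-\cL'[\phi h]$ is
\begin{equation}
 \frac12\int_{\lambda_j'}^{\lambda_j}\phi h\,\dd x+w_j(\phi h)(\lambda_j)-w_j'(\phi h)(\lambda_j') .
\end{equation}
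The point term at $\mu_j$ vanishes. By the claim, the expression equals
\begin{equation}
 \frac12\int_{I_j}\phi|h|\,\dd x+\tilde w_j\,\phi(\nu_j)\,|h(\nu_j)| ,
\end{equation}
with $\tilde w_j=w_j$ for $s_j=+1$ and $\tilde w_j=w_j'$ for $s_j=-1$. Summing over $j$ and using $\tilde w_j\geq0$ proves Eq.~\eqref{eq:key}. Repeated eigenvalues and vanishing weights are included.

It remains to check the statement about the data (ii) and (iii) in Sec.~\ref{sec:corr}. In case (iii), Eq.~\eqref{eq:data} gives $\cL$ on the $2K$ functions $(1+t_lx)^{-1}$. In case (ii), we have $p_n=(-\eta)^nQ^{(n)}(\eta)/n!$ and $p_0>0$. The data thus give the derivatives of $\ln Q(t)/t$ at $t=\eta$ of orders $k=0,\dots,2K-1$. By Eq.~\eqref{eq:data}, they give $\cL$ on the $2K$ functions $x^k/(1+\eta x)^{k+1}$. In both cases, the functions are linearly independent, since their poles differ in position or order. Each has the form $\phi f$ with $\deg f\leq2K-1$. They therefore span this $2K$-dimensional space.

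\section{Convergence and error bounds}\label{app:algorithm}
We first derive Eq.~\eqref{eq:ell}. Let $\ell_*=\max_j|\lambda_j|$. Equation~\eqref{eq:pairsum} implies $\sum_jw_j\leq\bar n$, so that
\begin{equation}
 \kappa_2=\sum_j\big(\tfrac12\lambda_j^2+2w_j\lambda_j\big)\geq\tfrac12\ell_*^2-2\bar n\ell_* .
\end{equation}
Solving for $\ell_*$ gives $\ell_*\leq\ell$.

Next, we show that the iteration preserves the conditions
\begin{equation}\label{eq:invariant}
 -\ell\leq z_1\leq\dots\leq z_K,\qquad z_j\leq\lambda_j ,
\end{equation}
which hold initially. Under these conditions,
\begin{equation}\label{eq:R}
 \mathcal R[f]=\sum_j\Big[\frac12\int_{z_j}^{\lambda_j}f\,\dd x+w_jf(\lambda_j)\Big]
\end{equation}
is integration against a positive measure. Its $j$th part is supported in $[z_j,\lambda_j]$, and its total mass is $\bar n-\frac12\sum_jz_j\leq\bar n+M\ell$. We have $y_k-y_{k+1}=\mathcal R[f_k]$, where, for $k<K$,
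\begin{equation}
 f_k=(z_{k+1}-z_k)(x-z_k)(z_{k+1}-x)\!\!\prod_{j\neq k,k+1}\!\!(x-z_j)^2 ,
\end{equation}
and $f_K=(x-z_K)\prod_{j<K}(x-z_j)^2$.

With $z_{K+1}=\infty$, the polynomial $f_k$ is positive only for $z_k<x<z_{k+1}$. The parts with $j>k$ do not reach this interval, and those with $j\leq k$ are supported at $x\leq\lambda_k$. Positive contributions thus come only from $z_k<x\leq\min(\lambda_k,z_{k+1})$, where $f_k\leq(x-z_k)(2\ell)^{2K-2}$. Therefore,
\begin{equation}
 \gamma\,(y_k-y_{k+1})\leq\min(\lambda_k,z_{k+1})-z_k .
\end{equation}
The updated $z_k$ exceeds neither $\lambda_k$ nor the old $z_{k+1}$, which preserves Eq.~\eqref{eq:invariant}.

Each $z_k$ is nondecreasing and bounded, so it converges and its increments tend to zero. By continuity, the limit obeys $y_1\leq y_2\leq\dots\leq y_{K+1}=0$. On the other hand, $P^2/(x-z_1)$ is nonnegative for $x\geq z_1$ and has finitely many zeros. Equation~\eqref{eq:R} then gives $y_1>0$ unless $z_j=\lambda_j$ for all $j$. This proves convergence to the spectrum.

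For Eq.~\eqref{eq:stability}, we use the Korkin--Zolotarev theorem: a monic polynomial of degree $D$ satisfies $\int_{-1}^1|f|\,\dd x\geq2^{1-D}$ \cite{achieser}. Let $D=\deg h$ and $\delta=\max_j|\lambda_j-\lambda_j'|$. For $\phi=1$, rescaling the longest interval shows that the right-hand side of Eq.~\eqref{eq:key} is at least $2(\delta/4)^{D+1}$. Expanding $h$, whose roots lie in $[-\ell,\ell]$, bounds the left-hand side by $\epsilon\ell(2\ell)^D$. Hence $[\delta/(8\ell)]^{D+1}\leq\epsilon/4$. Since $\delta\leq2\ell$ and $D+1\leq4M$, Eq.~\eqref{eq:stability} follows.

For fixed $M$ and bounded $\bar n$, the admissible parameters form a compact set, on which every photon-number moment is bounded. By Chebyshev's inequality, the first $4M$ sample cumulants have errors $O(S^{-1/2})$ with any prescribed probability less than one. The admissible parameters that fit them best have cumulant errors at most twice as large. Equation~\eqref{eq:stability} gives $\delta=O(S^{-1/(8M)})$.

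For the converse, Sec.~\ref{sec:order} provides two positive parameter lists that agree in $\kappa_1,\dots,\kappa_{2K-1}$ and differ in $\kappa_{2K}$. Their spectra differ by the argument of Eq.~\eqref{eq:weights}. Fix $N>0$ with $MN$ below the bound on $\bar n$, and replace $(\lambda_j,w_j)$ by $(N+\theta\lambda_j,\theta w_j)$ in both lists, with small $\theta>0$. The new spectra differ by a multiple of $\theta$, and the new functionals obey
\begin{equation}\label{eq:twopoint}
 (\cL_\theta-\cL_\theta')[f]=\theta\,(\cL-\cL')[f(N+\theta x)]=O(\theta^{4M})
\end{equation}
for smooth $f$. The last step is Taylor's theorem, since $\cL-\cL'$ annihilates polynomials of degree at most $2K-2$. This shows that the exponent in Eq.~\eqref{eq:stability} is optimal.

Let $q=N/(N+1)$ and choose $q^{-1/2}<r<q^{-1}$. For small $\theta$, the generating functions $Q(1-\zeta)=\sum_np_n\zeta^n$ of both states are analytic and uniformly bounded on $|\zeta|\leq r$. By Eqs.~\eqref{eq:data} and \eqref{eq:twopoint}, they differ there by $O(\theta^{4M})$. Cauchy's estimate gives $|p_n-p_n'|\leq C\theta^{4M}r^{-n}$.

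Moreover, each square-root factor and each exponential factor in Eq.~\eqref{eq:Q} has nonnegative Taylor coefficients in $\zeta$. Keeping two square-root factors and using that all eigenvalues exceed $N$, we get $p_n\geq p_0q^n$, with $p_0$ bounded away from zero. Thus,
\begin{equation}
 \chi^2=\sum_n\frac{(p_n-p_n')^2}{p_n}\leq C'\theta^{8M}\sum_n(qr^2)^{-n}=O(\theta^{8M}).
\end{equation}
For $S$ independent shots, the divergence is $(1+\chi^2)^S-1$. It is small if $\theta$ is a small multiple of $S^{-1/(8M)}$. No test then distinguishes the two states reliably, so every estimator errs by order $\theta$ with probability bounded away from zero on one of them. This is the usual two-point argument, as applied to mixtures in Refs.~\cite{heinrich,wu}.

\section{Range of the second- and third-order correlations}\label{app:region}
Rescale the parameters so that $\bar n=1$, which preserves Eq.~\eqref{eq:pairsum}. Then
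\begin{equation}
 \cL[1]=1,\qquad 2\cL[x]=g^{(2)}-1,\qquad\cL[x^2]=c ,
\end{equation}
with $c=(g^{(3)}-3g^{(2)}+2)/6$. Equations~\eqref{eq:region} are equivalent to
\begin{equation}\label{eq:compact}
 c\geq0,\qquad g^{(2)}\geq\big(1-\sqrt c\,\big)^2 .
\end{equation}

We build a positive measure $\tau$ from atoms $w_j$ at $\lambda_j$ and from the pairs $(\lambda_j,\lambda_{K+1-j})$ with $j\leq M$. A pair with $\lambda_j\geq0$ contributes density $\frac12$ on each of $[0,\lambda_j]$ and $[0,\lambda_{K+1-j}]$. A pair with $\lambda_j<0$ contributes density $\frac12$ on $[|\lambda_j|,\lambda_{K+1-j}]$, which is an interval by Eq.~\eqref{eq:pairsum}. Then
\begin{equation}
 \cL[f]=\int f\,\dd\tau+\frac12\sum_{\lambda_j<0}\int_0^{|\lambda_j|}\big[f(x)-f(-x)\big]\dd x .
\end{equation}
Thus, $\tau$ is a probability measure, $c=\int x^2\dd\tau\geq0$, and
\begin{equation}\label{eq:g2tau}
 g^{(2)}\geq1+2\int x\,\dd\tau+\sigma^2,\qquad\sigma=\max(0,-\lambda_1).
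\end{equation}
Equation~\eqref{eq:pairsum} also gives $\lambda_1+\lambda_K\leq\sum_j\lambda_j\leq2$, so $\tau$ is supported in $[-\sigma,\sigma+2]$. On this interval,
\begin{equation}
 x^2-2x-2|x|\leq\sigma^2 .
\end{equation}
Indeed, the left-hand side is $x^2$ for $x<0$ and $(x-2)^2-4$ for $x\geq0$. Integrating this bound and using Eq.~\eqref{eq:g2tau} and the Cauchy--Schwarz inequality, we find
\begin{equation}
 g^{(2)}\geq1+c-2\int|x|\,\dd\tau\geq1+c-2\sqrt c ,
\end{equation}
which proves Eq.~\eqref{eq:compact}.

For tightness, take two independent pure modes with squeezing amplitudes $\theta\sigma_1$ and $\theta\sigma_2$. Displace the first along its squeezed quadrature with $|\alpha|^2=\theta$. As $\theta\to0$, the rescaled eigenvalues tend to $\pm\sigma_1$ and $\pm\sigma_2$, with unit weight at $-\sigma_1$. Hence $c\to\sigma_1^2$ and $g^{(2)}\to(1-\sigma_1)^2+\sigma_2^2$. These limits cover Eq.~\eqref{eq:compact} for $\sigma_1,\sigma_2\geq0$.

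\section{Reconstruction up to a global phase}\label{app:full}
The output mode has displacement $a=\sum_iu_i\alpha_i$ and variance $b=\sum_{ij}u_iu_j\cov_{ij}$, which we regard as polynomials in $\vec u$. Let $F_2$ and $F_3$ denote its combinations $k_2$ and $k_3$, multiplied by the square and the cube of $G^{(1)}_u$, respectively. By Eqs.~\eqref{eq:single},
\begin{align}
 F_2&=bb^*+a^2b^*+b\,(a^2)^*-a^2(a^2)^*,\\
 F_3&=4a^3(a^3)^*-6a^3(ab)^*-6ab\,(a^3)^* .
\end{align}
By homogeneity, the data determine these functions for all $\vec u\in\mathbb C^M$. Once $a$ and $b$ are known up to a global rotation, $G_u^{(1)}$ supplies $\langle\hat a_i^\dagger\hat a_j\rangle$ and completes the state.

We use the following elementary fact. A function $F=\sum_{kl}C_{kl}f_kf_l^*$, with polynomials $f_k(\vec u)$, determines a unique polynomial in the independent variables $\vec u$ and $\vec u^*$. Fixing $\vec u^*$ at arbitrary values leaves polynomials in the span of the $f_k$. If the $f_k$ are linearly independent, then $F$ determines $C$. If $C$ is also invertible, the polynomials obtained in this way generate the whole span. Note that the coefficient matrix of $F_3$ with respect to $(a^3,ab)$ is invertible.

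Let $(a',b')$ belong to a second state with the same data up to third order. A state that is not collinear falls into one of two cases.

First, let $a\neq0$, and let $b$ not be a multiple of $a^2$. Then $a^3$ and $ab$ are independent, so $F_3$ shows that $a'^3$ and $a'b'$ span the same plane. All its elements are divisible by $a$. Hence $a'=\beta a$ with $\beta\neq0$, and $b'=\xi b+\omega a^2$ for some constants $\xi$ and $\omega$. Comparing the coefficients of $bb^*$ and $a^2b^*$ in $F_2$, and of $a^3(ab)^*$ in $F_3$, yields
\begin{equation}
 |\xi|^2=1,\qquad(\omega+\beta^2)\,\xi^*=1,\qquad\beta^3\beta^*\xi^*=1 .
\end{equation}
Therefore $|\beta|=1$, $\xi=\beta^2$, and $\omega=0$, which is a global rotation.

Second, let $a=0$, and let $b$ not be a multiple of the square of a linear form. Then $F_3=0$. If $a'\neq0$, the polynomials $a'^3$ and $a'b'$ must be dependent, so $b'$ is a multiple of $a'^2$. In that case, $F_2=|b|^2$ is a multiple of $|a'^2|^2$. This makes $b$ a multiple of $a'^2$, a contradiction. Hence $a'=0$ and $|b'|^2=|b|^2$. It follows that $b'$ and $b$ differ by a constant phase, which is again a global rotation.

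Now let the first state be collinear, and let the fourth orders agree too. By Sec.~\ref{sec:single}, the two states share $|a|$, $|b|$, and $\re(a^2b^*)$ for every $\vec u$. Thus, $a'$ and $b'$ differ from $a$ and $b$ by constant phases. If $a_0=0$ or $b_0=0$, the states are related by a global rotation. Otherwise, we rotate so that $a'=a$. Then $|b_0'|=|b_0|$ and $\re\,b_0'=\re\,b_0$, so $b_0'$ is $b_0$ or $b_0^*$.

The reflected state is physical, because its covariance matrix is a global rotation of the original one. It has the same $G_u^{(1)}$, $|a|$, $|b|$, and $\re(a^2b^*)$, and hence the same $G_u^{(n)}$ for all $n$ and $\vec u$. The coefficients of $G_u^{(n)}$ in $\vec u$ and $\vec u^*$ are all normally ordered moments with $n$ creation and $n$ annihilation operators. These moments fix the joint factorial moments behind any passive network with vacuum ancillas. They also fix the counting distribution, since its generating function is analytic for Gaussian states.

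Finally, we count settings with the dimension argument behind Sontag's ``$2r+1$ experiments'' theorem \cite{sontag}. The data up to a fixed order are polynomial in $\vec u\in\mathbb R^{2M}$ and in the $r=2M^2+3M$ state parameters. If two states can be distinguished by some $\vec u$, the vectors that fail to do so form an algebraic set of dimension at most $2M-1$. Consider all distinguishable pairs of states, together with $L$ vectors that all fail. They form a semialgebraic set of dimension at most $2r+L(2M-1)$. For $L=2r+1$, this is less than $2ML$, so its projection to the space of settings has measure zero. Every choice outside this projection, for orders three and four, distinguishes exactly the pairs that all $\vec u$ together distinguish.

\end{document}
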